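\documentclass{amsart}

\usepackage{a4wide,amssymb,mathrsfs}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}

\let\ph\varphi
\let\eps\varepsilon
\let\x\times
\def\sA{{\mathscr A}}
\def\sR{{\mathscr R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\gp{\gamma_+}
\def\gm{\gamma_\cdot}
\def\Hb{H^3_{\mathrm{br}}}
\def\Hs{H^3_{\mathrm{sym}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Crext}{Crext}
\DeclareMathOperator{\FW}{FW}

\begin{document}

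\title{Categorical rings and their braidings via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The 3-cocycles of Mac~Lane's cohomology of rings \cite{ML} can be read as constraints of a groupoid with an addition and a multiplication. Two systems of axioms for such groupoids are in use: the Ann-categories of Quang, and the categorical rings of Jibladze and Pirashvili \cite{JP}. The main theorem of \cite{JP} identifies the Mac~Lane group $H^3(R;B)$ with the set $\Crext(R;B)$ of classes of categorical rings having $\pi_0=R$ and $\pi_1=B$. It later turned out that the axioms of \cite{JP} are too weak for this. Quang \cite{Q} found a categorical ring over the dual integers which is not an Ann-category, and proved the theorem for Ann-categories. The axiom separating the two notions was isolated in \cite{QHT} and recently analysed by Elgueta \cite{El}. These works repair the theorem by restricting the class of objects, and do not determine $\Crext(R;B)$.

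In this paper we classify all categorical rings, and also all braided and all symmetric ones. Theorem \ref{main} gives, for every ring $R$ and bimodule $B$, a bijection
\[
\Crext(R;B)\approx H^3(R;B)\oplus\Der(R;B)^{\oplus2}\oplus\Hom(R/\Z,B)^{\oplus2},
\]
where $R/\Z$ is the quotient of the additive group of $R$ by the multiples of $1$. Ann-categories form the first summand. In the braided and symmetric cases the derivations drop out, and $H^3$ is replaced by groups $\Hb$ and $\Hs$. Theorem \ref{exact} relates these to Andr\'e--Quillen cohomology $D^*$ over $\Z$ through exact sequences
\begin{gather*}
0\to D^2(R;B)\to\Hb(R;B)\to Q(R;B)\to D^3(R;B),\\
0\to D^2(R;B)\to\Hs(R;B)\to\FW(R;B)\to D^3(R;B).
\end{gather*}
The middle maps record the braiding of an object with itself. We call the elements of $Q(R;B)$ quadratic derivations; the subgroup $\FW(R;B)$ consists of Saito's Frobenius--Witt derivations at the prime $2$ \cite{Sa}. For fields and for finitely generated local complete intersections the middle maps are bijective. This is a counterpart for rings of the classification of braided categorical groups by quadratic forms \cite{EM,JS}. In general they are neither injective nor surjective. Theorem \ref{complete} describes their images and fibres for every commutative ring, in terms of the syzygies of a presentation.

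Braided and symmetric Ann-categories were considered by Quang and Hanh \cite{QH}. They identify equivalence classes with the cohomology classes of the system of equations that expresses the axioms; our concern is to compute such groups. They impose only one of the two compatibilities between a braiding and distributivity. We impose both, as is done for braided bimonoidal categories \cite{JY}, and do not treat the one-sided notion. For symmetries there is no difference.

The sequences above are analogous to the comparison of Shukla and Mac~Lane cohomology by Baues and Pirashvili \cite{BP}, and our reduction to free rings is in the same spirit. In topology, the self-braiding of a symmetric categorical ring corresponds to the cup-one square of a commutative ring spectrum, whose sum and product rules are known; see \cite{BM}. We make no use of spectra.

\section{Recollections on symmetric categorical groups}

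A \emph{symmetric categorical group} is a symmetric monoidal groupoid $(\sA,+,0)$ whose isomorphism classes form a group $\pi_0(\sA)$. For each object $x$, adding the identity of $x$ identifies $\pi_1(\sA)=\Aut(0)$ with $\Aut(x)$. The element of $\pi_1(\sA)$ corresponding to an automorphism will be called its \emph{label}. Labels are invariant under conjugation by isomorphisms, and they add under both composition and sum.

Let $A$ and $B$ be abelian groups. A \emph{symmetric cocycle} is a pair of maps $\xi:A^3\to B$, $\sigma:A^2\to B$ with
\begin{gather*}
\xi(x,y,z)+\xi(x,y+z,t)+\xi(y,z,t)=\xi(x+y,z,t)+\xi(x,y,z+t),\\
\xi(x,y,z)+\sigma(x,y+z)+\xi(y,z,x)=\sigma(x,y)+\xi(y,x,z)+\sigma(x,z),\\
\sigma(x,y)+\sigma(y,x)=0.
\end{gather*}
These are the conditions on the labels of the constraints $(x+y)+z\to x+(y+z)$ and $x+y\to y+x$ in a skeletal $\sA$ with $\pi_0=A$, $\pi_1=B$. The \emph{middle interchange} $(x+y)+(z+t)\to(x+z)+(y+t)$ then has the label
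\[
\mu(x,y,z,t)=\xi(x,y,z+t)-\xi(y,z,t)+\sigma(y,z)+\xi(z,y,t)-\xi(x,z,y+t).
\]
For $h:A\to B$ put $\partial h(x,y)=h(x)+h(y)-h(x+y)$. For $\ell:A^2\to B$ let $\partial\ell$ be the symmetric cocycle
\[
\xi(x,y,z)=\ell(y,z)+\ell(x,y+z)-\ell(x,y)-\ell(x+y,z),\qquad\sigma(x,y)=\ell(y,x)-\ell(x,y).
\]
Its middle interchange is
\[
\nabla\ell(x,y,z,t)=\ell(x,z)+\ell(y,t)+\ell(x+z,y+t)-\ell(x,y)-\ell(z,t)-\ell(x+y,z+t).
\]
A map is \emph{normalized} if it vanishes whenever one of its arguments is zero. Write ${}_2B$ for the subgroup of $B$ killed by $2$. The following is classical; see \cite{EM,JS}.

\begin{Proposition}\label{em}
Every symmetric cocycle differs from a normalized one by some $\partial\ell$. The diagonal $x\mapsto\sigma(x,x)$ identifies the group of symmetric cocycles modulo all $\partial\ell$ with $\Hom(A,{}_2B)$. If $A$ is free and $\partial\ell=0$, then $\ell=\partial h$ for some $h$.\qed
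\end{Proposition}

If $(\xi,\sigma)$ is normalized, then $\mu$ vanishes on $(x,y,0,0)$, $(0,0,x,y)$, $(x,0,y,0)$ and $(0,x,0,y)$, while $\mu(x,y,0,z)=\xi(x,y,z)$ and $\mu(0,x,y,0)=\sigma(x,y)$. The next lemma measures how far the equation $\nabla\ell=\mu$ is from $\partial\ell=(\xi,\sigma)$.

\begin{Lemma}\label{medial}
Let $(\xi,\sigma)$ be a normalized symmetric cocycle. For $\ell:A^2\to B$ put
\[
\ell_1(x)=\ell(x,0)-\ell(0,0),\quad\ell_2(x)=\ell(0,x)-\ell(0,0),\quad\ell^0(x,y)=\ell(x,y)-\ell_1(x)-\ell_2(y).
\]
If $\nabla\ell=\mu$, then $\ell_1$ and $\ell_2$ are additive and $\partial\ell^0=(\xi,\sigma)$. If $\partial\ell=(\xi,\sigma)$, then $\ell_1=\ell_2=0$.
\end{Lemma}

\begin{proof}
Evaluating $\nabla\ell=\mu$ at $(x,y,0,0)$ and $(0,0,x,y)$ gives $\partial\ell_1=\partial\ell_2=0$. Hence $\nabla\ell^0=\nabla\ell=\mu$. Since $\ell^0(x,0)=\ell^0(0,x)=\ell(0,0)$, the values of $\nabla\ell^0$ at $(x,y,0,z)$ and $(0,x,y,0)$ are the two components of $\partial\ell^0$. The last assertion expresses $\xi(x,0,0)=\xi(0,0,x)=0$.
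\end{proof}

\section{Categorical rings}

\begin{Definition}[\cite{JP}]\label{cr}
A \emph{categorical ring} is a symmetric categorical group $\sR$ with a second monoidal structure, written multiplicatively, and natural isomorphisms $r(x+y)\to rx+ry$ and $(x+y)r\to xr+yr$, subject to the following conditions.
\begin{itemize}
\item[(a)] The associativity constraint of the product commutes with distributing over a sum in any of its three variables, and the unit constraints commute with distributing over a sum.
\item[(b)] The two expansions of $(r+s)(x+y)$ differ by the middle interchange.
\item[(c)] The left and the right distributivity commute with the middle interchange.
\end{itemize}
It is an \emph{Ann-category} if, more strongly than (c), the left and the right distributivity commute with the associativity and the symmetry of $+$.
\end{Definition}

We call $\sR$ \emph{braided} if its product has a braiding $c_{r,s}:rs\to sr$ such that distributivity identifies $c_{r,x+y}$ with $c_{r,x}+c_{r,y}$ and $c_{x+y,r}$ with $c_{x,r}+c_{y,r}$. It is \emph{symmetric} if moreover $c_{s,r}c_{r,s}$ is always the identity. These conditions are written out as equations in the next section.

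\begin{Definition}
A \emph{2-homomorphism} is a functor $f$ with monoidal structures $f_+:fx+fy\to f(x+y)$ and $f_\cdot:fr\,fs\to f(rs)$ for the sum and the product, compatible with both distributivities and, in the braided case, with the braidings.
\end{Definition}

The set $\pi_0(\sR)$ is a ring. It is objected in \cite{Q} that the axioms of a categorical ring might not make $\pi_1(\sR)$ a bimodule, so we check that they do.

\begin{Proposition}\label{bimod}
For a categorical ring $\sR$, the group $B=\pi_1(\sR)$ is a $\pi_0(\sR)$-bimodule in such a way that the product of automorphisms of $r$ and $s$ with labels $\beta$ and $\beta'$ has label $\beta s+r\beta'$. If $\sR$ is braided, then $\pi_0(\sR)$ is commutative and the two actions agree.
\end{Proposition}

\begin{proof}
Left multiplication by $r$ gives a homomorphism $\Aut(x)\to\Aut(rx)$. On labels this is an endomorphism $L_{r,x}$ of $B$, which depends only on the isomorphism classes of $r$ and $x$. Naturality of left distributivity gives
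\[
L_{r,x+y}(\beta+\beta')=L_{r,x}(\beta)+L_{r,y}(\beta').
\]
So $L_{r,x}=L_{r,x+y}=L_{r,y}$, and we may put $r\beta=L_{r,x}(\beta)$. The right action is defined likewise. The bimodule identities follow from naturality of the distributivity, associativity and unit constraints. The last assertion follows from naturality of the braiding.
\end{proof}

Let $\Crext(R;B)$ be the set of classes of categorical rings with $\pi_0=R$ and $\pi_1=B$ as a bimodule, under 2-homomorphisms inducing the identity on $R$ and $B$. Define $\Crext_{\mathrm{br}}(R;B)$ and $\Crext_{\mathrm{sym}}(R;B)$ similarly. In these two cases $R$ is always assumed commutative and $B$ is an $R$-module.

\section{Third cohomology groups}\label{coh}

For a map $w:R^k\to B$ and $r\in R$ we use the abbreviations
\begin{align*}
[r,w](x,y,\dots)&=w(rx,ry,\dots)-rw(x,y,\dots),\\
[w,r](x,y,\dots)&=w(xr,yr,\dots)-w(x,y,\dots)r.
\end{align*}

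\begin{Definition}\label{cocycle}
A \emph{cocycle} $\ph=(\xi,\sigma,\alpha,\lambda,\rho)$ consists of a symmetric cocycle $(\xi,\sigma)$ on the additive group of $R$, with middle interchange $\mu$, and of maps $\alpha,\lambda,\rho:R^3\to B$ satisfying
\begin{align}
&\alpha(r,s,t)u+\alpha(r,st,u)+r\alpha(s,t,u)=\alpha(rs,t,u)+\alpha(r,s,tu),\tag{C1}\\
&\partial\alpha(r,s,-)(x,y)=r\lambda(s,x,y)+\lambda(r,sx,sy)-\lambda(rs,x,y),\tag{C2}\\
&\partial\alpha(r,-,t)(x,y)=r\rho(x,y,t)+\lambda(r,xt,yt)-\lambda(r,x,y)t-\rho(rx,ry,t),\tag{C3}\\
&\partial\alpha(-,s,t)(x,y)=\rho(x,y,st)-\rho(x,y,s)t-\rho(xs,ys,t),\tag{C4}\\
&\partial\rho(r,s,-)(x,y)=\partial\lambda(-,x,y)(r,s)+\mu(rx,ry,sx,sy),\tag{C5}\\
&\nabla\lambda(r,-,-)=[r,\mu],\qquad\nabla\rho(-,-,r)=[\mu,r].\tag{C6}
\end{align}
It is an \emph{Ann-cocycle} if it satisfies the following stronger form of (C6):
\begin{equation}
\partial\lambda(r,-,-)=([r,\xi],[r,\sigma]),\qquad\partial\rho(-,-,r)=([\xi,r],[\sigma,r]).\tag{C7}
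\end{equation}
A \emph{braided} cocycle has a further component $c:R^2\to B$. With the notation
\[
A(r;s,t)=\alpha(r,s,t)-\alpha(s,r,t)+\alpha(s,t,r),
\]
it is required that
\begin{align}
c(r,st)&=tc(r,s)+sc(r,t)-A(r;s,t),\tag{B1}\\
c(st,r)&=tc(s,r)+sc(t,r)+A(r;s,t),\tag{B2}\\
\partial c(r,-)(x,y)&=\rho(x,y,r)-\lambda(r,x,y),\tag{B3}\\
\partial c(-,r)(x,y)&=\lambda(r,x,y)-\rho(x,y,r).\tag{B4}
\end{align}
We call a braided cocycle \emph{symmetric} if $c(r,s)+c(s,r)=0$.

The \emph{coboundary} $d\gamma$ of a pair $\gamma=(\gp,\gm)$ of maps $R^2\to B$ has the components
\begin{align*}
(\xi,\sigma)&=\partial\gp,\\
\alpha(r,s,t)&=r\gm(s,t)-\gm(rs,t)+\gm(r,st)-\gm(r,s)t,\\
\lambda(r,-,-)&=\partial\gm(r,-)+[r,\gp],\\
\rho(-,-,r)&=\partial\gm(-,r)+[\gp,r],
\end{align*}
and, in the braided case, $c(r,s)=\gm(s,r)-\gm(r,s)$. Finally, for $h:R\to B$ we let $dh$ be the pair $\gp=\partial h$, $\gm(r,s)=rh(s)+h(r)s-h(rs)$.
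\end{Definition}

Substitution shows that $ddh=0$ and that every $d\gamma$ is an Ann-cocycle. We write $\Hb(R;B)$ for the group of braided Ann-cocycles modulo coboundaries, and $\Hs(R;B)$ for its subgroup represented by symmetric ones.

The next statement is the usual transport of structure, as in \cite{JP,Q,QH}.

\begin{Proposition}\label{transport}
The set $\Crext(R;B)$ is in bijection with the group of cocycles modulo coboundaries, Ann-categories corresponding to Ann-cocycles. The same holds in the braided and symmetric cases.
\end{Proposition}

\begin{proof}
Choose a representative $\bar r$ of each $r\in\pi_0(\sR)$, and isomorphisms $\bar x+\bar y\to\overline{x+y}$ and $\bar r\bar s\to\overline{rs}$. These transport the structure of $\sR$ to the skeletal groupoid with object set $R$ and automorphism groups $B$. On morphisms the sum is addition of labels, and the product is given by \eqref{bimod}. Let $\xi,\sigma,\alpha,\lambda,\rho,c$ be the labels of the transported constraints, with $\alpha$ directed as $(rs)t\to r(st)$. Then (C1) is the pentagon, (C2)--(C4) are the first part of (a) in \eqref{cr}, (C5) is (b), (C6) is (c), and (C7) is the Ann axiom. The equations (B1) and (B2) are the hexagons, and (B3) and (B4) are the compatibilities of the braiding with distributivity.

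Conversely, a cocycle $\ph$ defines a categorical ring $\sR_\ph$ on this groupoid. The constraints $1r\to r$ and $r1\to r$ are given the labels $-\alpha(1,1,r)$ and $\alpha(r,1,1)$, and similarly for the sum. The triangle axiom follows from the pentagon. The second part of (a) is (C2) at $r=s=1$ together with (C4) at $s=t=1$. The choice of unit constraints does not matter, since an equivalence compatible with associativity constraints is monoidal in a unique way \cite[Proposition 2.4.3]{EGNO}.

A 2-homomorphism $\sR_\ph\to\sR_{\ph'}$ inducing identities is the identity functor together with the labels $\gamma$ of $f_+$ and $f_\cdot$. The conditions on it say that all components of $\ph-\ph'-d\gamma$ other than $\sigma$ vanish. Equation (C5) at $r=s=1$, applied to this cocycle, shows that $\sigma$ vanishes too.
\end{proof}

For Ann-categories we use the following result. It is the theorem of \cite{JP} in the form established by Quang \cite[\S3]{Q}.

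\begin{Theorem}\label{quang}
The classes of Ann-categories with $\pi_0=R$ and $\pi_1=B$ are in bijection with the Mac~Lane cohomology group $H^3(R;B)$.\qed
\end{Theorem}

\begin{Lemma}\label{normal}
Every braided Ann-cocycle is cohomologous to a normalized one. If a coboundary is normalized, then it is the coboundary of a normalized pair.
\end{Lemma}

\begin{proof}
By \eqref{em} we may assume $(\xi,\sigma)$ normalized. Equation (C5) gives $\lambda(0,0,0)=\rho(0,0,0)$, so there is a map $\gm$ with $\gm(r,0)=\lambda(r,0,0)$ and $\gm(0,r)=\rho(0,0,r)$. Subtract $d(0,\gm)$. By (C7) and \eqref{medial}, $\lambda(r,x,y)$ and $\rho(x,y,r)$ now vanish if $x=0$ or $y=0$. By (C5) they also vanish if $r=0$. Putting $x=y=0$ in (C2)--(C4), (B3) and (B4) shows that $\alpha$ and $c$ are normalized.

If $d\gamma$ is normalized, subtract some $dh$ from $\gamma$ to get $\gp(0,0)=0$. Then $\gp$ is normalized by \eqref{medial}. Moreover $\gm(r,0)$ and $\gm(0,r)$ equal the values $\lambda(r,0,0)$ and $\rho(0,0,r)$ of $d\gamma$, which are zero.
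\end{proof}

\section{Defect of a categorical ring}

Let $\Delta(R;B)$ be the group of pairs $(u,v)$ of additive maps $R\to B$ such that $u(1)=v(1)=0$ and $u-v$ is a derivation. The map $(u,v)\mapsto(u-v,u)$ is an isomorphism
\[
\Delta(R;B)\cong\Der(R;B)\oplus\Hom(R/\Z,B).
\]

Let $\ph$ be a cocycle with $(\xi,\sigma)$ normalized. In the notation of \eqref{medial}, put
\[
\lambda_i(r,x)=\bigl(\lambda(r,-,-)\bigr)_i(x),\qquad\rho_i(x,r)=\bigl(\rho(-,-,r)\bigr)_i(x),\qquad i=1,2.
\]
The maps $u_i(r)=\lambda_i(r,1)$ and $v_i(r)=\rho_i(1,r)$ will be called the \emph{defect} of $\ph$.

\begin{Proposition}\label{defect}
For $i=1,2$ one has $(u_i,v_i)\in\Delta(R;B)$ and
\[
\lambda_i(r,x)=u_i(rx)-ru_i(x),\qquad\rho_i(x,r)=v_i(xr)-v_i(x)r.
\]
The defect vanishes if and only if $\ph$ is an Ann-cocycle. If $\ph$ is braided, then $u_i=v_i$.
\end{Proposition}

\begin{proof}
Regard (C2)--(C4) as equalities of functions $\ell$ of $(x,y)$, and apply the operation $\ell\mapsto\ell_i$. It kills every $\partial h$, so the terms in $\alpha$ disappear, and we get
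\begin{gather*}
\lambda_i(rs,x)=r\lambda_i(s,x)+\lambda_i(r,sx),\qquad\rho_i(x,st)=\rho_i(x,s)t+\rho_i(xs,t),\\
\lambda_i(r,x)t+\rho_i(rx,t)=r\rho_i(x,t)+\lambda_i(r,xt).
\end{gather*}
The first two equations at $x=1$ give the formulas for $\lambda_i$ and $\rho_i$. Evaluating these formulas at $r=x=1$ gives $u_i(1)=v_i(1)=0$. With $w=u_i-v_i$, the third equation becomes
\begin{equation}
w(rx)t-rw(x)t=w(rxt)-rw(xt).\tag{D}
\end{equation}
At $x=1$ this is the Leibniz rule for $w$.

Now apply the same operation to (C5). The left side is killed, and so is the term in $\mu$, by normalization. Hence $\lambda_i(r,x)$ is additive in $r$. Regarding (C5) as a function of $(r,s)$ instead shows that $\rho_i(x,r)$ is additive in $r$. Thus $u_i$ and $v_i$ are additive.

By \eqref{medial} and (C6), the equations (C7) hold exactly when all $\lambda_i$ and $\rho_i$ vanish, that is, when the defect vanishes. In the braided case, (B3) gives $\lambda_i(r,x)=\rho_i(x,r)$, whence $u_i=v_i$.
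\end{proof}

\begin{Proposition}\label{section}
For any $(u_1,v_1),(u_2,v_2)\in\Delta(R;B)$ the formulas $\xi=\sigma=\alpha=0$ and
\begin{align*}
\lambda(r,x,y)&=u_1(rx)-ru_1(x)+u_2(ry)-ru_2(y),\\
\rho(x,y,r)&=v_1(xr)-v_1(x)r+v_2(yr)-v_2(y)r
\end{align*}
define a cocycle with defect $(u_i,v_i)$. If $R$ is commutative, $B$ is an $R$-module and $u_i=v_i$, then $c=0$ makes it a symmetric cocycle.
\end{Proposition}

\begin{proof}
Equation (C1) is trivial, and the terms of (C2) and (C4) cancel in pairs. Equation (C3) is the sum of two instances of (D), which holds for every derivation $w$. Equations (C5) and (C6) hold because $\lambda(r,x,y)$ and $\rho(x,y,r)$ are additive both in $r$ and in the pair $(x,y)$. In the last case $\lambda(r,x,y)=\rho(x,y,r)$, which is what (B3) and (B4) require.
\end{proof}

Every cohomology class has a representative with $(\xi,\sigma)$ normalized. The defect is additive, and it vanishes on the coboundaries among such representatives, since they are Ann-cocycles. It therefore defines a homomorphism from cohomology classes to $\Delta(R;B)^{\oplus2}$. Its kernel consists of the classes of Ann-cocycles, and \eqref{section} splits it. Together with \eqref{transport} and \eqref{quang} this proves our first main result.

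\begin{Theorem}\label{main}
For every ring $R$ and every $R$-bimodule $B$ there is a bijection
\[
\Crext(R;B)\approx H^3(R;B)\oplus\Der(R;B)^{\oplus2}\oplus\Hom(R/\Z,B)^{\oplus2},
\]
under which Ann-categories correspond to the first summand. For a commutative ring $R$ and an $R$-module $B$ there are likewise bijections
\begin{align*}
\Crext_{\mathrm{br}}(R;B)&\approx\Hb(R;B)\oplus\Hom(R/\Z,B)^{\oplus2},\\
\Crext_{\mathrm{sym}}(R;B)&\approx\Hs(R;B)\oplus\Hom(R/\Z,B)^{\oplus2}.
\end{align*}
In particular, all categorical rings with $\pi_0=R$ and $\pi_1=B$ are Ann-categories if and only if $\Hom(R/\Z,B)=0$.\qed
\end{Theorem}

For instance, if $R=B=\F_4$, then each element of $H^3(R;B)$ accounts for exactly $16$ classes of categorical rings.

\begin{Remark}
One might try to recover the statement of \cite{JP} by weakening the morphisms to match (c), so that $f_+$ need only commute with the middle interchange. The resulting set of classes is
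\[
H^3(R;B)\oplus H^1(R;B)^{\oplus2},
\]
where $H^1$ is the group of derivations modulo inner ones. Indeed, let $\ph$ and $\ph'$ have normalized additive parts. A weak morphism between them is a pair $\gamma$ such that $\mu-\mu'=\nabla\gp$ and the components $\alpha,\lambda,\rho$ of $\ph-\ph'$ are those of $d\gamma$. By \eqref{medial}, $\gp(x,y)=\gp^0(x,y)+g_1(x)+g_2(y)$ with $g_i$ additive. Then $\ph-\ph'-d(\gp^0,\gm)$ is the cocycle of \eqref{section} for
\[
u_i(r)=g_i(r)-rg_i(1),\qquad v_i(r)=g_i(r)-g_i(1)r.
\]
Arbitrary additive maps $g_i$ can occur, and the pairs so obtained are exactly those for which $u_i-v_i$ is inner.
\end{Remark}

\section{Quadratic derivation of a braiding}

It remains to compute $\Hb$ and $\Hs$. From now on rings are commutative, and ``cocycle'' means braided Ann-cocycle. A \emph{biderivation} is a map $R^2\to B$ which is a derivation in each variable.

\begin{Definition}
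A \emph{quadratic derivation} is a map $q:R\to B$ such that, with $\eta=q(2)$, the map
\[
b(x,y)=q(x+y)-q(x)-q(y)-xy\eta
\]
is a biderivation and
\[
q(xy)=x^2q(y)+y^2q(x)+xy\,b(x,y).
\]
These maps form a group $Q(R;B)$. Those with $b=0$ are the Frobenius--Witt derivations of \cite{Sa} for $p=2$, and they form a subgroup $\FW(R;B)$.
\end{Definition}

The definition gives $q(1)=0$, and then $q(n)=\binom n2\eta$ for $n\geqslant1$. Computing $q(4)$ and $q(2x)$ by both the sum and the product rule, we find
\[
2\eta=0,\qquad b(x,x)=2q(x).
\]

\begin{Proposition}\label{inv}
For a cocycle $\ph$, the map $q(x)=c(x,x)$ is a quadratic derivation, with $\eta=\sigma(1,1)$ and $b(x,y)=c(x,y)+c(y,x)$. It depends only on the class of $\ph$.
\end{Proposition}

\begin{proof}
Define $\eta$ and $b$ by the stated formulas. Adding (B1) to (B2), and (B3) to (B4), shows that $b$ is a biderivation. Expanding $c(xy,xy)$ by (B1) and then by (B2) gives
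\[
q(xy)=x^2q(y)+y^2q(x)+xy\,b(x,y)+yA(x;x,y)+xA(y;x,y)-A(xy;x,y).
\]
The last three terms add up to
\[
y\alpha(x,y,x)+x\alpha(y,x,y)-\alpha(xy,x,y)+\alpha(x,xy,y)-\alpha(x,y,xy),
\]
which is zero by (C1) at $(x,y,x,y)$. In particular $q(1)=0$.

Expanding $c(x+y,x+y)$ by (B3) and then by (B4) gives
\[
q(x+y)=q(x)+q(y)+b(x,y)+\partial\rho(x,y,-)(x,y)-\partial\lambda(-,x,y)(x,y).
\]
By (C5), the last two terms together equal $\mu(x^2,xy,xy,y^2)=\sigma(xy,xy)$. The second component of (C7) at $(1,1)$ gives $\sigma(r,r)=r\eta$. This proves the sum rule, and taking $x=y=1$ in it yields $q(2)=\eta$. Finally, $c(x,x)=0$ for a coboundary.
\end{proof}

We call $q$ the \emph{invariant} of $\ph$. A class is symmetric exactly when its invariant lies in $\FW(R;B)$.

Every biderivation $c$ defines a cocycle $\ph_c$ whose other components vanish. It has $\eta=0$. To obtain cocycles with $\eta\neq0$ we use signs of permutations, as in the familiar model for the 1-type of the sphere spectrum. Let $P=\Z[X_i]$ be a polynomial ring on any totally ordered set of variables, and let $M$ be its monoid of monomials.

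\begin{Lemma}\label{sign}
For every $P$-module $B$ and every $\eta\in{}_2B$ there is a symmetric cocycle on $P$ with $\sigma(1,1)=\eta$.
\end{Lemma}

\begin{proof}
It suffices to treat $B=\F_2[M]$ and $\eta=1$. Consider the groupoid of finite sets over $M$. Its sum is disjoint union, and its product is the cartesian product, mapped to $M$ by multiplication. The canonical bijections satisfy all coherence conditions of a symmetric Ann-category. For an automorphism $g$ put
\[
\sgn(g)=\sum_{m\in M}\sgn(g_m)m\in\F_2[M],
\]
where $\sgn(g_m)$ is the parity of $g$ on the fibre over $m$. This is additive under composition and disjoint union. Taking the product with a set of class $y\in\N[M]$ multiplies it by $y$.

Fix a total order on $M$. Represent $x=\sum x_mm\in\N[M]$ by the lexicographically ordered set $\bar x=\{(m,i):1\leqslant i\leqslant x_m\}$. Order $\bar x\sqcup\bar y$ with $\bar x$ first, and order $\bar x\x\bar y$ lexicographically. Identify these sets with $\overline{x+y}$ and $\overline{xy}$ by the bijections which are increasing on each fibre. The constraints become automorphisms. Their signs are functions on $\N[M]$ which satisfy all equations of a symmetric Ann-cocycle, and $\sigma(1,1)=1$.

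Each coefficient of each of these functions is the parity of a number of inversions. An element of the source of a constraint is a tuple of pairs $(m,i)$ drawn from the sets representing the arguments. Whether two such tuples form an inversion depends only on the arguments and monomials they involve, and on the comparisons between indices $i$ belonging to the same argument and monomial. The number of pairs of tuples with any one such pattern is a product of factors $x_m$ and $\binom{x_m}2$, where $x$ runs through the arguments. Its parity depends only on the arguments modulo $4$. So the functions descend along the surjection $\N[M]\to(\Z/4)[M]$ to a cocycle on the latter ring. Pull this cocycle back to $P$.
\end{proof}

\begin{Proposition}\label{poly}
For a polynomial ring $P$ and any $P$-module $B$, the invariant is an isomorphism $\Hb(P;B)\to Q(P;B)$. Every class with $\eta=0$ is represented by some $\ph_c$. Moreover, every pair $\gamma$ with $d\gamma=0$ has the form $dh$.
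\end{Proposition}

\begin{proof}
A quadratic derivation on $P$ is determined by $\eta$, the $q(X_i)$, and the $b(X_i,X_j)$ for $i<j$. Indeed, if these vanish, then so do the $b(X_i,X_i)=2q(X_i)$. Hence $b=0$, and $q$ is additive and zero on monomials. Thus any $q$ with $\eta=0$ is the invariant of $\ph_c$, where $c$ is the biderivation with
\[
c(X_i,X_i)=q(X_i),\qquad c(X_i,X_j)=b(X_i,X_j),\qquad c(X_j,X_i)=0\qquad(i<j).
\]
Together with \eqref{sign} this gives surjectivity.

Suppose now that $\ph$ has invariant $0$. Then $\sigma(x,x)=x\eta=0$, so by \eqref{em} we may assume $\xi=\sigma=0$. By (C7), $\partial\lambda(r,-,-)=0$ for all $r$. As $P$ is a free abelian group, subtracting some $d(0,\gm)$ gives $\lambda=0$. By (C5) and (C7), $\rho$ is now a map $P^2\to\Hom(P,B)$ with $\partial\rho=0$. So it too can be removed by some $d(0,\gm)$, with $\gm$ additive in the second variable, and this leaves $\lambda=0$. Then $\alpha$ is trilinear by (C2)--(C4), and $c$ is bilinear by (B3) and (B4).

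The full subcategory $\mathscr M\subset\sR_\ph$ on the monomials is monoidal under the product, and it is symmetric since $b=0$. Let $\mathscr W$ be the free symmetric monoidal groupoid on the variables, whose objects are words and whose morphisms are permutations. By Mac~Lane's coherence theorem there is a symmetric monoidal functor $\mathscr W\to\mathscr M$ sending each $X_i$ to itself. Every word is isomorphic to an ordered word. The automorphism group of an ordered word is generated by transpositions of adjacent equal letters, and the image of such a transposition has a label of the form $m\,q(X_i)=0$. So the functor identifies parallel arrows, and it induces a symmetric monoidal functor from the discrete category $M=\pi_0(\mathscr W)$ to $\mathscr M$ which is the identity on objects.

The labels of its monoidal constraint form a map $\gm:M^2\to B$ such that the components $\alpha$ and $c$ of $\ph+d(0,\gm)$ vanish on monomials. Extending $\gm$ bilinearly to $P$ gives $\ph+d(0,\gm)=0$. This proves injectivity.

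Finally, if $d\gamma=0$, then the operations
\begin{align*}
(\beta,x)+(\beta',y)&=(\beta+\beta'+\gp(x,y),x+y),\\
(\beta,x)(\beta',y)&=(y\beta+x\beta'+\gm(x,y),xy)
\end{align*}
make $B\x P$ a commutative ring with unit $(-\gm(1,1),1)$. The projection to $P$ has a section $x\mapsto(-h(x),x)$ which is a ring homomorphism, and then $\gamma=dh$.
\end{proof}

We pass to an arbitrary $R$. Choose a simplicial resolution $P_\bullet\to R$ by polynomial rings over $\Z$. The Andr\'e--Quillen groups $D^p(R;B)$ are the cohomology groups of $\Der(P_\bullet;B)$; see \cite{An,Qu}.

\begin{Theorem}\label{exact}
For every commutative ring $R$ and every $R$-module $B$ there are exact sequences
\begin{gather*}
0\to D^2(R;B)\to\Hb(R;B)\to Q(R;B)\xrightarrow{o}D^3(R;B),\\
0\to D^2(R;B)\to\Hs(R;B)\to\FW(R;B)\xrightarrow{o}D^3(R;B),
\end{gather*}
in which the middle maps send a class to its invariant.
\end{Theorem}

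\begin{proof}
Form a complex $C^1\to C^2\to C^3\to C^4$ as follows. The first three terms consist of all maps $h$, all pairs $\gamma$ and all tuples $(\xi,\sigma,\alpha,\lambda,\rho,c)$, with the differentials $d$ of \eqref{cocycle}. The term $C^4$ has one factor $\Map(R^k,B)$ for each equation defining a cocycle, $k$ being its number of variables. The last differential takes the difference of the two sides of each equation. This complex $C^*(R;B)$ is contravariant in $R$, and its first and third cohomology groups are $\Der(R;B)$ and $\Hb(R;B)$.

For every $k$, the map $P_\bullet^k\to R^k$ is a weak equivalence from a simplicial set to a discrete set. Hence $\Map(P_\bullet^k,B)$ is a resolution of $\Map(R^k,B)$. It follows that the double complex $C^*(P_\bullet;B)$ has the same total cohomology as $C^*(R;B)$. Its other spectral sequence has $E_1^{p,n}=H^nC^*(P_p;B)$, and \eqref{poly} gives
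\[
E_2^{p,1}=D^p(R;B),\qquad E_2^{p,2}=0,\qquad E_2^{0,3}=\ker\bigl(Q(P_0;B)\to Q(P_1;B)\bigr).
\]
The last group is $Q(R;B)$, because $R$ is the coequalizer of the two face maps in the category of sets. The only differential affecting total degree $3$ is $d_3:E_3^{0,3}\to E_3^{3,1}$, and the edge map to $E_2^{0,3}$ is the invariant. This yields the first sequence. The second is obtained from it by taking the inverse image of $\FW(R;B)$.
\end{proof}

\begin{Corollary}
\leavevmode
\begin{itemize}
\item[(a)] If $R$ is a field, or is finitely generated and locally a complete intersection, then $\Hb(R;B)\cong Q(R;B)$ and $\Hs(R;B)\cong\FW(R;B)$. For any other finitely generated ring, the invariant fails to be injective for some $B$.
\item[(b)] One always has $2o=0$. If $2$ is invertible in $R$, then
\[
\Hs(R;B)\cong D^2(R;B),\qquad\Hb(R;B)\cong D^2(R;B)\oplus\Hom_R(S^2\Omega^1_{R/\Z},B).
\]
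\end{itemize}
\end{Corollary}

\begin{proof}
The functors $D^2(R;-)$ and $D^3(R;-)$ vanish for the rings in (a). For finitely generated rings, the vanishing of $D^2(R;-)$ characterizes local complete intersections \cite{An,Qu}. For (b), note that $2q$ is the invariant of $\ph_b$. If $2$ is invertible, then $q\mapsto b$ identifies $Q(R;B)$ with the group of symmetric biderivations, and $q\mapsto\ph_{b/2}$ splits the first sequence.
\end{proof}

\section{Classification by generators and relations}

We now determine the classes with a given invariant. Write $R=P/I$ with $P$ a polynomial ring, and let $\pi:P\to R$ be the projection. Let $\eps:F\to I$ be a surjection from a free $P$-module with a totally ordered basis $(e_i)$. Put $f_i=\eps(e_i)$ and $K=\ker\eps$.

Fix $q\in Q(R;B)$ and a normalized cocycle $\ph=(\xi,\sigma,\alpha,\lambda,\rho,c)$ on $P$ with invariant $q\pi$. Such a cocycle is constructed in \eqref{sign} and \eqref{poly}. By \eqref{normal} we may, and do, take all cochains in this section to be normalized. The letters $f$ and $g$ denote elements of $I$. Note that $IB=0$, that $c(f,f)=0$, and that $c(f,r)+c(r,f)=0$ for all $r\in P$.

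\begin{Definition}
Let $\eps:N\to I$ be a map of $P$-modules. A \emph{trivialization} of $\ph$ over $N$ is a pair of normalized maps $\gp:N^2\to B$ and $\gm:P\x N\to B$ such that
\begin{align*}
\partial\gp&=\eps^*(\xi,\sigma),\\
r\gm(s,x)-\gm(rs,x)+\gm(r,sx)&=\alpha(r,s,\eps x),\\
\partial\gm(r,-)(x,y)+\gp(rx,ry)-r\gp(x,y)&=\lambda(r,\eps x,\eps y),\\
\partial\gm(-,x)(r,s)+\gp(rx,sx)&=\rho(r,s,\eps x).
\end{align*}
Two trivializations are \emph{equivalent} if they differ by $(\partial h,\ rh(x)-h(rx))$ for some $h:N\to B$. A trivialization over $I$ is \emph{admissible} if the map
\[
\omega(f,g)=c(f,g)-\gm(g,f)+\gm(f,g)
\]
is zero.
\end{Definition}

Thus, if $\gamma$ is a pair on $P$, its restriction is a trivialization over $I$ exactly when the cocycle $\ph-d\gamma$ satisfies
\begin{equation}
\xi|_{I^3}=0,\quad\sigma|_{I^2}=0,\quad\alpha(r,s,f)=\lambda(r,f,g)=\rho(r,s,f)=0.\tag{T}
\end{equation}
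In that case $\omega$ is the restriction to $I^2$ of the component $c$ of $\ph-d\gamma$.

\begin{Lemma}\label{omega}
For any trivialization over $I$, the map $\omega$ is $P$-bilinear and alternating. So the trivialization is admissible as soon as $\omega(f_i,f_j)=0$ for all $i<j$.
\end{Lemma}

\begin{proof}
Extend $\gamma$ by zero to $P$ and subtract $d\gamma$, so that (T) holds and $\omega=c|_{I^2}$. This map is skew-symmetric and zero on the diagonal. It is additive in the second variable by (B3). Since $A(f;r,g)=0$ by (T), equation (B1) gives $c(f,rg)=rc(f,g)$.
\end{proof}

Choose a set-theoretic section of $\pi$ preserving $0$. Write $x=x_0+x_1$ for $x\in P$, with $x_0$ in the image of the section and $x_1\in I$. We say that a function on $P^k$ \emph{descends} if it is pulled back from a normalized function on $R^k$.

\begin{Lemma}\label{desc}
Suppose that $\ell:P^2\to B$ vanishes on $I^2$ and that $\partial\ell$ descends. Put $h(x)=-\ell(x_0,x_1)$. Then $h$ vanishes on $I$, and $\ell-\partial h$ descends.
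\end{Lemma}

\begin{proof}
One has $h(f)=-\ell(0,f)=0$. The vanishing of $\partial\ell$ at $(x_0,x_1,f)$ says that $\ell(x,f)=\partial h(x,f)$. So $\ell'=\ell-\partial h$ vanishes on $P\x I$. The vanishing of $\partial\ell'=\partial\ell$ at $(x,y,f)$ now gives $\ell'(x,y+f)=\ell'(x,y)$. As $\ell'(y,x)-\ell'(x,y)$ descends, the same invariance holds in the first variable.
\end{proof}

\begin{Proposition}\label{descent}
The classes in $\Hb(R;B)$ with invariant $q$ are in bijection with the equivalence classes of admissible trivializations of $\ph$ over $I$.
\end{Proposition}

\begin{proof}
Let $\psi$ be a cocycle on $R$ with invariant $q$. By \eqref{poly}, $\ph-\pi^*\psi=d\gamma$ for some $\gamma$, which is unique up to adding some $dh$. The restriction of $\gamma$ is an admissible trivialization over $I$. Changing $\psi$ by $d\gamma'$ changes $\gamma$ by $-\pi^*\gamma'$, whose restriction is zero. So we have a well-defined map.

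\emph{Injectivity.} Suppose that two cocycles give equivalent trivializations, and let $\psi$ be their difference. Then $\pi^*\psi=d\gamma$ for some $\gamma$ with $\gp=0$ on $I^2$ and $\gm=0$ on $P\x I$. Subtract $dh$, where $h$ is given by \eqref{desc} for $\ell=\gp$. This preserves both conditions and makes $\gp$ descend. The component $\lambda$ of $d\gamma$ at $(r,x,f)$ now gives $\gm(r,x+f)=\gm(r,x)$. As $\gm(s,r)-\gm(r,s)$ descends, so does $\gm$. Hence $\psi$ is a coboundary.

\emph{Surjectivity.} Extend an admissible trivialization by zero and subtract its coboundary from $\ph$. Then (T) holds and $c=0$ on $I^2$. It is enough to make $\ph$ descend by subtracting further coboundaries of pairs with $\gp=0$ on $I^2$ and $\gm=0$ on $P\x I$. We do so in four steps.

First, subtract $d(0,\gm)$, where $\gm(f,r)=-c(f,r)$ for $f\in I$, $r\notin I$, and $\gm=0$ elsewhere. This preserves (T) and gives $c(f,r)=0$, hence also $c(r,f)=0$, for all $r$. By (B1), $A(r;s,t)$ now vanishes if any argument lies in $I$. Taking $t\in I$ gives $\alpha(s,t,r)=0$, and then taking $r\in I$ gives $\alpha(r,s,t)=0$. Using also (B3), we obtain:
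\begin{itemize}
\item[(N)] $\alpha$ and $c$ vanish if any argument lies in $I$, while $\lambda(r,x,y)$ and $\rho(x,y,r)$ vanish if $r\in I$ or if $x,y\in I$.
\end{itemize}
In the remaining steps $\gm$ will vanish on $I\x P$ as well as on $P\x I$, so (N) will be preserved.

Second, the diagonal $\sigma(x,x)=x\eta$ factors through $R$. By \eqref{em} there is a map $\gp$ such that $(\xi,\sigma)-\partial\gp$ descends. On $I$ one has $\partial\gp=0$, and $I$ is a free abelian group. Changing $\gp$ by some $\partial h$, we may therefore assume that $\gp=0$ on $I^2$. Subtract $d(\gp,0)$. Now $\xi$, $\sigma$ and $\mu$ are pulled back from $R$.

Third, by (C7) and (N), Lemma \ref{desc} applies to each $\lambda(r,-,-)$. After subtracting $d(0,\gm)$ with $\gm(r,x)=-\lambda(r,x_0,x_1)$, each $\lambda(r,-,-)$ descends. Then (C5) at $y=f$ gives $\rho(r,s,x+f)=\rho(r,s,x)$.

Fourth, apply \eqref{desc} to each $\rho(-,-,r)$ and subtract $d(0,\gm)$ with $\gm(x,r)=-\rho(x_0,x_1,r)$. This $\gm$ depends on $r$ only modulo $I$. So each $\lambda(r,-,-)$ still descends, and $\rho$ now descends in all three variables.

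Equation (C5) at $s=f$ then gives $\lambda(r+f,x,y)=\lambda(r,x,y)$, so $\lambda$ descends. Finally, (C2)--(C4), (B3) and (B4) at $y=f$, together with (N), show that $\alpha$ and $c$ descend. Thus $\ph=\pi^*\psi$, and $\psi$ is a cocycle because $\pi$ is surjective.
\end{proof}

To express trivializations through syzygies, associate to a trivialization over $N$ the set $\tilde N=B\x N$ with the operations
\begin{align*}
(\beta,x)+(\beta',y)&=(\beta+\beta'+\gp(x,y),x+y),\\
r(\beta,x)&=(r\beta+\gm(r,x),rx).
\end{align*}
We call it a \emph{twisted module} over $N$. The defining equations say that each module law holds up to translation by the corresponding value of $\ph$. For example,
\[
r(se)=(rs)e+\alpha(r,s,\eps x)\qquad\text{for }e=(\beta,x).
\]
Trivializations are equivalent exactly when their twisted modules are isomorphic over $N$, compatibly with translation by $B$.

\begin{Lemma}\label{free}
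Up to equivalence there is exactly one trivialization of $\ph$ over $F$.
\end{Lemma}

\begin{proof}
Let $a,a_0:P[T_i]\to P$ be the $P$-algebra maps with $a(T_i)=f_i$ and $a_0(T_i)=0$. Since $\pi a=\pi a_0$, the cocycles $a^*\ph$ and $a_0^*\ph$ have the same invariant. By \eqref{poly}, $a^*\ph-a_0^*\ph=d\gamma$ for some $\gamma$. Identify $F$ with $\bigoplus PT_i$, on which $a=\eps$ and $a_0=0$. The restriction of $\gamma$ is a trivialization over $F$. The difference of two trivializations is the factor system of a $P$-module extension of $F$ by $B$, and such an extension splits.
\end{proof}

Let $\tilde F$ be the resulting twisted module, and put $\tilde e_i=(0,e_i)$. Every element of $\tilde F$ is a translate of an ordered sum $\sum r_i\tilde e_i$. The twisted laws therefore compute the operations of $\tilde F$ from the values of $\ph$.

As $\ph$ is normalized, a module law holds exactly if one of the elements involved lies over $0\in I$. Hence the inverse image $\tilde K$ of $K$ is an ordinary $P$-module, and there is an extension
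\[
0\to B\to\tilde K\to K\to0.
\]
The group $\tilde K$ acts simply transitively on each fibre of $\tilde F\to I$, compatibly with sums and scalars. In particular there are unique elements $k_{ij}\in\tilde K$, for $i<j$, with
\[
f_j\tilde e_i=f_i\tilde e_j+c(f_i,f_j)+k_{ij}.
\]
They lift the Koszul syzygies $f_je_i-f_ie_j$.

\begin{Theorem}\label{complete}
Let $R=P/I$ be any commutative ring, $B$ an $R$-module and $q\in Q(R;B)$. The classes of braided Ann-categories with invariant $q$ are in bijection with the $P$-linear retractions $\theta:\tilde K\to B$ which vanish on all $k_{ij}$. Here two retractions are identified if their difference, viewed as a map $K\to B$, extends $P$-linearly to $F$. In particular, $o(q)=0$ if and only if such a retraction exists.
\end{Theorem}

\begin{proof}
Let $\tilde I$ be a twisted module over $I$. By \eqref{free} its pull-back to $F$ is isomorphic to $\tilde F$. So there is a map $p:\tilde F\to\tilde I$ over $\eps$ which respects sums, scalars and translations. It is unique up to adding a $P$-linear map $F\to B$. The fibre of $\tilde I$ over $0$ is $B$, so $p$ restricts to a retraction $\theta:\tilde K\to B$, and $p$ identifies $\tilde I$ with $\tilde F/\ker\theta$.

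Conversely, for any retraction $\theta$ the operations of $\tilde F$ pass to $\tilde F/\ker\theta$ and make it a twisted module over $I$. Thus the equivalence classes of trivializations over $I$ correspond to retractions modulo $\Hom_P(F,B)$.

Applying $p$ to the definition of $k_{ij}$ gives
\[
\gm(f_j,f_i)-\gm(f_i,f_j)=c(f_i,f_j)+\theta(k_{ij}),
\]
that is, $\theta(k_{ij})=-\omega(f_i,f_j)$. The theorem now follows from \eqref{omega} and \eqref{descent}.
\end{proof}

The answer is especially simple when $q(2)=0$. This is automatic for algebras over a field.

\begin{Corollary}\label{koszul}
Suppose that $q(2)=0$, and choose a biderivation $c:P^2\to B$ with $c(x,x)=q(\pi x)$. The classes with invariant $q$ correspond to the $P$-linear maps $\theta:K\to B$ satisfying
\[
\theta(f_je_i-f_ie_j)=c(f_i,f_j)\qquad(i<j),
\]
taken modulo restrictions of $P$-linear maps $F\to B$.
\end{Corollary}

\begin{proof}
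Take $\ph=\ph_c$ and the zero trivialization over $F$. Then $\tilde K=B\oplus K$ and $k_{ij}=(-c(f_i,f_j),\,f_je_i-f_ie_j)$.
\end{proof}

For $q=0$ this recovers the description of $D^2(R;B)$ by Lichtenbaum and Schlessinger \cite{LS}. We end by showing that the obstruction $o$ can be nonzero, already in the symmetric case.

\begin{Example}
Let $P=\Z[X,Y,T]$, let $I$ be generated by $f_1=XT$, $f_2=YT$ and $f_3=2$, and put
\[
R=\F_2[X,Y,T]/(XT,YT),\qquad B=R/(X^2,Y^2,T).
\]
Let $c(x,y)$ be the image in $B$ of $\frac{\partial x}{\partial T}\frac{\partial y}{\partial T}$. The map $x\mapsto c(x,x)$ is additive. It vanishes on $I$, since all elements of $(X,Y)\subset B$ have square zero. So it defines an element $q\in\FW(R;B)$ with $q(2)=0$.

The element $Ye_1-Xe_2$ lies in $K$. For any $P$-linear map $\theta:K\to B$ we thus have
\[
\theta(f_2e_1-f_1e_2)=T\,\theta(Ye_1-Xe_2)=0,
\]
whereas $c(f_1,f_2)=XY\neq0$ in $B$. By \eqref{koszul}, no braided Ann-category has the invariant $q$. Hence the middle map of neither sequence in \eqref{exact} is surjective for this $R$ and $B$.
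\end{Example}

\end{document}
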